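\documentclass[reqno]{amsart}
\usepackage{mathtools,amsthm,amssymb}
\usepackage{fullpage}
\usepackage{hyperref}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\bL}{\underline{L}}
\newcommand{\lt}{\mathfrak{t}}
\newcommand{\lig}{\mathfrak{g}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\hol}{\operatorname{Hol}}
\newcommand{\pr}{\operatorname{pr}}
\newcommand{\SU}{\operatorname{SU}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\title{Coroots and the Floer unit in nonabelian 3d Mirror Symmetry}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
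Two theorems of Chan and Leung constrain the value of the Teleman map on a torus-invariant Lagrangian brane in a Hamiltonian $G$-manifold. We derive both from one identity in the Floer complex, obtained by contracting a coroot inside $\SU(2)$. The proof is the same for all compact connected groups, and the $B$-field enters only through one application of Stokes' theorem.
\end{abstract}
\maketitle

\section{Introduction}
This paper gives a simpler proof of the two main Floer-theoretic theorems of Chan and Leung \cite[Theorems~7.1 and~7.3]{CL}.

Let $Y$ be a Hamiltonian $G$-manifold, and let $T\subset G$ be a maximal torus. According to Teleman \cite{Te}, the mirror of $Y$ carries a map $\tau_T$ to the dual torus $\check T_\C$, and the fibrewise critical points of the superpotential $f$ trace out a Lagrangian in $T^*\check T_\C$. Chan and Leung showed that lifting this Lagrangian to the Coulomb branch of $G$ imposes one condition for each root. Their theorems express these conditions in terms of holomorphic discs.

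\subsection*{The theorems}
Let $\bL=(L,E)$ be a $T$-invariant Lagrangian brane with respect to an equivariant $B$-field, and let $o:T\to L$ be an orbit map. The definitions and standing assumptions are in Sections~\ref{sec:weight} and~\ref{sec:main}. No monotonicity is assumed.

\begin{thm}[=Theorem~\ref{thm2}]
Let $L$ have minimal Maslov number at least $2$ and cohomology ring generated by $H^1(L)$. Then $\tau_T(\bL)\in\ker(\alpha^\vee)$ for each root $\alpha$ with $df(\bL)\in o_*(\ker\alpha)$.
\end{thm}

\begin{thm}[=Theorem~\ref{thm1}]
A brane with $HF^\bullet(\bL,\bL)\neq0$ has $\tau_T(\bL)$ in the center of the Langlands dual group $\check G_\C$.
\end{thm}

\subsection*{Contracting a coroot}
The loop $\alpha^\vee$ bounds a disc in $G$. Applied to a point of $L$, this disc gives a class $\beta_\alpha\in\pi_2(Y,L)$. The condition $\tau_T(\bL)\in\ker(\alpha^\vee)$ says exactly that $\beta_\alpha$ has Novikov weight $w(\beta_\alpha)=1$. Shrinking the disc in $G$ to a point produces a Floer cochain $x_0$ with
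\begin{equation}\label{eq:idea}
m_1(x_0)=\bigl(w(\beta_\alpha)-1\bigr)\cdot1+\text{terms of higher order}.
\end{equation}
Theorem~\ref{thm1} follows at once. For Theorem~\ref{thm2} we apply \eqref{eq:idea} on a finite-dimensional Borel space on which $df$ vanishes. The degree of $x_0$ is bounded independently of the dimension of that space, and no cochain of such low degree can be a primitive of the unit.

\subsection*{Earlier work}
The proof of Theorem~\ref{thm1} in \cite{CL} compares $\bL$ with a Weyl translate. It makes the action free, perturbs equivariantly to a clean intersection, and applies a spectral sequence with local coefficients. This shows that $\tau_T(\bL)$ is Weyl invariant. To reach the center, \cite{CL} then uses the classification of root data and a further construction for $\operatorname{Sp}(n)$ factors. The proof of Theorem~\ref{thm2} adds an induction on the rank and a descent of the $B$-field and the line bundle to a symplectic quotient. None of these steps occurs below. We also avoid the assertion that the Borel space has nonzero Floer cohomology, which can fail (Remark~\ref{rem:borel}).

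We keep from \cite{CL} the idea of killing $df$ on a Borel space, whose symplectic construction comes from \cite{KLZ,Ca,LLL}. The mechanism behind \eqref{eq:idea} is the triviality of the Seidel element \cite{Se} of a contractible loop. For monotone Lagrangians with flat bundles, the cohomological form of \eqref{eq:idea} follows from Charette--Cornea \cite{CC}; see Tonkonog \cite[Theorem~1.7(a)]{To}. We prove the cochain form directly, using Gromov's graph construction \cite{Gr}. Lemma~\ref{lem:algebra} is a cochain version of a familiar argument \cite{Bu,BC}, also used in \cite{CL}.

The only Floer-theoretic input is Fukaya's construction \cite{Fu} of the $A_\infty$-algebra of a Lagrangian and its one-parameter version, recalled in Appendix~\ref{app}. No equivariant perturbations are needed, and no result of \cite{CL} is used.

\section*{Notations}
\begin{itemize}
\item $G$ is a compact connected Lie group and $T$ is a maximal torus. Their Lie algebras are $\lig$ and $\lt$.
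\item $\F$ is the Novikov field over $\C$, with parameter $\T$. The series with all exponents $\geq c$, respectively $>c$, form $\F_{\geq c}$, respectively $\F_{>c}$. Any Novikov series with all exponents $>c$ is denoted $O(\T^{>c})$.
\item $\D\subset\C$ is the closed unit disc. We take $\pi_2(Y,L)$ modulo the action of $\pi_1(L)$, so that base points play no role. A class $\beta$ has area $\omega(\beta)$ and Maslov index $I(\beta)$. It is \emph{effective} if it is zero or contains a stable holomorphic disc.
\item Forms and cohomology have complex coefficients unless others are indicated.
\end{itemize}

\section{The Teleman map as the weight of a disc}\label{sec:weight}
We use the definitions of \cite[Section~6]{CL}. Let $(Y,\omega)$ be a Hamiltonian $G$-manifold with equivariant moment map $\mu$, so that $\iota_{\xi^\sharp}\omega=d\langle\mu,\xi\rangle$. An \emph{equivariant $B$-field} consists of an invariant closed two-form $B$ and an equivariant map $\kappa:Y\to\lig^*$ related by the same equation. A \emph{$T$-invariant brane} $\bL=(L,E)$ is a compact connected $T$-invariant Lagrangian together with a $T$-equivariant unitary line bundle with invariant connection of curvature $iB|_L$. For $\xi\in\lt$, the function $\langle\mu,\xi\rangle$ is constant on $L$.

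Fix $p\in L$ and put $o(t)=tp$. A cocharacter $\lambda(e^{2\pi it})=\exp(t\xi)$ of $T$ is a character of $\check T_\C$, and the \emph{Teleman map} is defined by
\begin{equation}\label{eq:tau}
\lambda(\tau_T(\bL))=e^{-\langle\mu(p),\xi\rangle}\,e^{-i\langle\kappa(p),\xi\rangle}\hol_{o\circ\lambda}(E).
\end{equation}
The \emph{weight} of $\beta\in\pi_2(Y,L)$ is
\[
w(\beta)=\exp\Bigl(i\int_\beta B\Bigr)\hol_{\partial\beta}(E)\,\T^{\omega(\beta)}.
\]
The curvature condition makes $w$ a well-defined homomorphism to $\F^\times$. The Floer complex depends on $B$ and $E$ only through $w$. So does
\[
df(\bL)=\sum_{I(\beta)=2}n_\beta\,w(\beta)\,[\partial\beta]\in H_1(L;\F),
\]
where $n_\beta$ is the virtual number of discs of class $\beta$ through a point of $L$.

\begin{lem}\label{lem:stokes}
For smooth maps $g:\D\to G$ and $u:\D\to Y$,
\[
\int_\D(gu)^*B=\int_\D u^*B-\int_{\partial\D}\langle\kappa(u),g^{-1}dg\rangle.
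\]
The same holds with $(\omega,\mu)$ in place of $(B,\kappa)$.
\end{lem}
\begin{proof}
The pullback of $B$ by the action map $G\times Y\to Y$ is $B-d\langle\kappa,g^{-1}dg\rangle$. Indeed, both forms are invariant under left translation on $G$. At $g=1$, on vectors $(\xi,v)$ and $(\eta,v')$, both equal
\[
B(v,v')+\langle d\kappa(v'),\xi\rangle-\langle d\kappa(v),\eta\rangle+\langle\kappa,[\xi,\eta]\rangle.
\]
Now apply Stokes' theorem.
\end{proof}

Let $\alpha$ be a root, and let $\rho:\SU(2)\to G$ be the associated homomorphism, whose restriction to the diagonal circle is $\alpha^\vee$. Define
\[
h:\C\to G,\qquad h(z)=\rho\left(\frac1{1+|z|^2}\begin{pmatrix}2z&|z|^2-1\\1-|z|^2&2\bar z\end{pmatrix}\right).
\]
Then $h|_{S^1}=\alpha^\vee$, so $z\mapsto h(z)p$ is a disc with boundary on $L$. Call its class $\beta_\alpha$.

\begin{lem}\label{lem:weight}
We have $\tau_T(\bL)\in\ker(\alpha^\vee)$ if and only if $w(\beta_\alpha)=1$.
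\end{lem}
\begin{proof}
Let $\xi$ generate $\alpha^\vee$. Lemma~\ref{lem:stokes}, with $g=h$ and $u\equiv p$, gives
\[
w(\beta_\alpha)=\T^{-\langle\mu(p),\xi\rangle}\,e^{-i\langle\kappa(p),\xi\rangle}\hol_{o\circ\alpha^\vee}(E).
\]
By \eqref{eq:tau}, each condition says that $\langle\mu(p),\xi\rangle=0$ and that the unitary factor is $1$.
\end{proof}

\section{Main theorems}\label{sec:main}
The following assumptions are in force from now on.
\begin{itemize}
\item $J$ is a $G$-invariant compatible almost complex structure, and $Y$ is compact, convex at infinity, or geometrically bounded.
\item $L$ has a $T$-invariant relative spin structure. By this we mean an orientation, an oriented $G$-equivariant real vector bundle $V$ on $Y$ (possibly zero), and a spin structure on $TL\oplus V|_L$ to which the $T$-action lifts.
\item $\bL$ is weakly unobstructed, so that its Floer cohomology is defined.
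\end{itemize}

\begin{thm}\label{thm1}
A brane with $HF^\bullet(\bL,\bL)\neq0$ has $\tau_T(\bL)\in Z(\check G_\C)=\bigcap_\alpha\ker(\alpha^\vee)$.
\end{thm}

We say that $L$ has \emph{minimal Maslov number at least $2$} if $I(\beta)\geq2$ for every nonzero effective class. Weak unobstructedness is then automatic. In the next statement a root is regarded as a linear form on $H_1(T;\F)$.

\begin{thm}\label{thm2}
Let $L$ have minimal Maslov number at least $2$ and cohomology ring generated by $H^1(L)$. Then $\tau_T(\bL)\in\ker(\alpha^\vee)$ for each root $\alpha$ with $df(\bL)\in o_*(\ker\alpha)$.
\end{thm}

\begin{rem}
The equivariance of $V$ is left implicit in \cite{CL}. It cannot be weakened to $T$-equivariance. Take $G=\SU(2)$, the equator in $\mathbb{P}^1$, and $V=\mathcal{O}(1)$, with the $T$-action on $V$ twisted by a character so that it lifts to the spin structure. As a function of the holonomy $t$, the superpotential is a multiple of $t-t^{-1}$. At its critical points $\alpha^\vee(\tau_T(\bL))=t^2=-1$.
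\end{rem}

\section{A primitive for the unit}\label{sec:primitive}
Fix a root $\alpha$. Put $X=\C\times Y$ and $K=S^1\times L$, and write disc classes as $(d,\beta)\in\Z\oplus\pi_2(Y,L)$. Give $S^1$ the spin structure for which $\D$ counts positively, and give $K$ the product relative spin structure. For $s\in[0,1]$ define
\[
\Phi_s(z,y)=\bigl(z,\,h(1-s+sz)\,y\bigr),\qquad J_s=(\Phi_s)_*(i\oplus J).
\]
Thus $\Phi_0$ is the identity and $\Phi_1(K)=K$. The projection $X\to\C$ is $J_s$-holomorphic, and $J_s=J$ on each fibre.

Let $\cN(\beta)$ be the space of pairs $(s,u)$, where $u$ is a stable $J_s$-holomorphic disc on $K$ of class $(1,\beta)$. Put
\[
\cB=\{\beta:\ \omega(\beta)\leq0,\ \cN(\beta)\neq\varnothing\}.
\]
This set contains $0$.

\begin{lem}\label{lem:compact}
The set $\cB$ is finite, and $\cN(\beta)$ is compact for $\beta\in\cB$.
\end{lem}
\begin{proof}
Let $(s,u)\in\cN(\beta)$. One component of $u$ is a graph over $\D$, and the others lie in fibres. Projecting $\Phi_s^{-1}u$ to $Y$ gives a connected $J$-holomorphic curve with boundary in the compact set $G\cdot L$. By Lemma~\ref{lem:stokes}, its area exceeds $\omega(\beta)\leq0$ by at most a constant depending on $h$ and $\max_L|\mu|$. The condition at infinity therefore confines all such $u$ to one compact subset of $X$. There $\ell\omega_\C+\omega$ tames every $J_s$ for large $\ell$, and Gromov compactness applies.
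\end{proof}

Define
\begin{equation}\label{eq:Ck}
C=\max_{\beta\in\cB}\bigl(-\omega(\beta)\bigr),\qquad k=\max_{\beta\in\cB}\bigl(-1-I(\beta)\bigr).
\end{equation}
Let $m_l$ be the operations on the Floer complex of $\bL$, defined with a weak bounding cochain $b$.

\begin{prop}\label{prop:key}
If $w(\beta_\alpha)\neq1$, there is an odd cochain $x\in\Omega^\bullet(L)\widehat\otimes\F_{\geq0}$ with
\[
m_1(x)=\T^C\cdot1+O(\T^{>C}).
\]
If $b=0$, all components of $x$ have degree at most $k$.
\end{prop}
\begin{proof}
Assume first that $b=0$. Let $\tilde m^s,\tilde c^s$ be the operations that (F3) of Appendix~\ref{app} assigns to $(X,K,J_s)$. We need them only for the classes $(0,\beta)$ with $\omega(\beta)\leq C$ and $(1,\beta)$ with $\omega(\beta)\leq0$.

A parametrized moduli space of class $(0,\beta)$ is the product of $[0,1]\times S^1$ with a moduli space of $L$. By (F4) we may give it the Kuranishi data pulled back from the latter. Then $\tilde c^s_{l,(0,\beta)}=0$, and $\tilde m^s_{l,(0,\beta)}$ is independent of $s$. The latter is intertwined with $m_{l,\beta}$ by pullback along $\pr:K\to L$ and by restriction to $L=\{1\}\times L$. Put
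\[
\bar m_l=\sum_{\omega(\beta)\leq C}w(\beta)\,\tilde m^s_{l,(0,\beta)},\qquad
P^s_l=\sum_{\beta\in\cB}w(\beta)\,\tilde m^s_{l,(1,\beta)},\qquad
Q^s_l=\sum_{\beta\in\cB}w(\beta)\,\tilde c^s_{l,(1,\beta)}.
\]
Multiply \eqref{eq:isotopy} for the class $(1,\beta)$ by $w(\beta)$, and sum over $\omega(\beta)\leq0$. This gives
\[
\frac{d}{ds}P^s_0=\bar m_1(Q^s_0)-Q^s_1(\bar m_0)+O(\T^{>0}).
\]
By weak unobstructedness, $\bar m_0$ is a multiple of $1$ up to $O(\T^{>C})$. Since $Q_1^s(1)=0$ and all exponents in $Q^s_1$ are at least $-C$, we have $Q^s_1(\bar m_0)=O(\T^{>0})$. Integrating and restricting to $L$ yields
\begin{equation}\label{eq:cobordism}
m_1(x_0)=(P^1_0-P^0_0)|_L+O(\T^{>0}),\qquad\text{where } x_0=\int_0^1Q^s_0|_L\,ds.
\end{equation}

It remains to compute the two ends. The structure $J_0$ is a product, so a $J_0$-effective class $(1,\beta)$ has $\beta=0$ or $\omega(\beta)>0$. The discs of class $(1,0)$ are the $\D\times\{y\}$ with $y\in L$. They are regular, and exactly one passes through each point of $K$. Hence $P^0_0=1$ by (F2).

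The diffeomorphism $\Phi_1$ carries $(K,J_0)$ to $(K,J_1)$. It lifts to the pullback of $V$ through the $G$-action. On $K$ it is the map $(z,y)\mapsto(z,\alpha^\vee(z)y)$, which preserves the orientation and lifts to the spin structure through the $T$-action. So $\Phi_1$ preserves the signs of discs. It sends the class $(1,0)$ to $(1,\beta_\alpha)$, and by Lemma~\ref{lem:stokes} it adds $\omega(\beta_\alpha)$ to the area of every class $(1,\beta)$. Therefore $\tilde m^1_{0,(1,\beta_\alpha)}=1$, and all other $J_1$-effective classes $(1,\beta)$ have $\omega(\beta)>\omega(\beta_\alpha)$.

With $\nu=\min\{0,\omega(\beta_\alpha)\}$, equation \eqref{eq:cobordism} now reads
\[
m_1(x_0)=\bigl(w(\beta_\alpha)-1\bigr)\cdot1+O(\T^{>\nu}).
\]
As $w(\beta_\alpha)$ is a monomial different from $1$, the leading exponent of $w(\beta_\alpha)-1$ is exactly $\nu\leq0$. Thus $x=\T^C(w(\beta_\alpha)-1)^{-1}x_0$ is as required. The assertions on parity and degree hold because $\tilde c^s_{0,(1,\beta)}$ has degree $-1-I(\beta)$.

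For general $b$, insert $\pr^*b$ in all possible ways into $\bar m$, $P$ and $Q$, and use the deformed form of \eqref{eq:isotopy}. The derivation of \eqref{eq:cobordism} is unchanged. Each insertion raises the exponent of $\T$, so the leading terms at the two ends are also unchanged.
\end{proof}

\begin{rem}\label{rem:uses}
This proof uses $G$ and $T$ only through $\SU(2)$ and its diagonal circle. It uses $B$ and $E$ only through a homomorphism $w$ with $w(\beta)\in\C^\times\T^{\omega(\beta)}$. The condition at infinity serves only to give compactness of the moduli spaces.
\end{rem}

\section{Proofs of Theorems~\ref{thm1} and~\ref{thm2}}
\begin{proof}[Proof of Theorem~\ref{thm1}]
Suppose $\tau_T(\bL)\notin\ker(\alpha^\vee)$ for some root $\alpha$. By Lemma~\ref{lem:weight} and Proposition~\ref{prop:key}, there is an even coboundary $e=1+O(\T^{>0})$. By the Leibniz rule \eqref{eq:leibniz}, $m_2(e,-)$ is a chain map that sends cocycles to coboundaries. It equals $\operatorname{id}+O(\T^{>0})$, so a geometric series inverts it. Hence $HF^\bullet(\bL,\bL)=0$.
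\end{proof}

For Theorem~\ref{thm2} we need a criterion that excludes primitives of low degree. Let $R=\F_{\geq0}/\F_{>C}$, and note that $\T^C\neq0$ in $R$.

\begin{lem}\label{lem:algebra}
Suppose that $L$ has minimal Maslov number at least $2$ and that $df(\bL)=O(\T^{>C})$. Suppose also that $H^j(L)$ is spanned by products of classes of degree one for $j\leq k$. Take $b=0$. If $x\in\Omega^{\leq k}(L)\otimes R$ and $m_1(x)\in R\cdot1$, then $m_1(x)=0$.
\end{lem}
\begin{proof}
By the Maslov assumption, $m_1$ and $m_2$ agree with $d$ and $\pm\wedge$ up to terms of lower degree. For a closed one-form $\eta$, (F2) gives $m_1(\eta)=\pm\langle\eta,df(\bL)\rangle=0$ over $R$. By \eqref{eq:leibniz}, iterated $m_2$-products of closed one-forms are $m_1$-cocycles. So for $j\leq k$, each class in $H^j(L;R)$ is represented by the top component of an $m_1$-cocycle in $\Omega^{\leq j}(L)\otimes R$.

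Let $x_j$ be the top component of $x$, of degree $j$. The part of $m_1(x)$ of degree $j+1$ is $dx_j$, so $dx_j=0$. Write $x_j=y_j+d\zeta$, where $y$ is a cocycle as above. Then $x-y-m_1(\zeta)$ has degree less than $j$, and it has the same image as $x$ under $m_1$. Repeating this step reduces $x$ to zero.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm2}]
By Lemma~\ref{lem:weight}, we must rule out $w(\beta_\alpha)\neq1$. Let $C$ and $k$ be given by \eqref{eq:Ck}. We construct a pair $(Y',L')$ that has the same constants and satisfies the hypotheses of Lemma~\ref{lem:algebra}.

\smallskip\noindent\emph{The Borel space.}
Choose a subtorus $S\cong\operatorname{U}(1)^r$ of $T$ such that $H_1(S;\Q)$ is a complement to $\ker\alpha\cap\ker o_*$ in $\ker\alpha\subset H_1(T;\Q)$. Then $S$ commutes with $\rho(\SU(2))$, the map $o_*$ is injective on $H_1(S;\F)$, and $df(\bL)\in o_*H_1(S;\F)$. Take an odd $N\geq1$ with $2N\geq k$, and set
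\[
Z=(S^{2N+1})^r,\qquad M=Z/S=(\mathbb{CP}^N)^r,\qquad L'=(Z\times L)/S.
\]
Let $\jmath:L\to L'$ be the inclusion of a fibre of $L'\to M$. The map $\jmath\circ o|_S$ factors through the simply connected space $Z$, so
\begin{equation}\label{eq:killed}
\jmath_*\,df(\bL)=0.
\end{equation}
Restriction to an orbit, $H^1(Z\times L)\to H^1(S)$, is onto by the injectivity of $o_*$. Since $H^\bullet(S)$ is an exterior algebra, Leray--Hirsch gives an isomorphism of graded rings
\[
H^\bullet(Z\times L)\cong H^\bullet(L')\otimes H^\bullet(S).
\]
Thus $H^\bullet(L')$ is a quotient of a ring that agrees with $H^\bullet(L)$ up to degree $2N$. In particular, $H^j(L')$ is spanned by products of classes of degree one for $j\leq k$.

\smallskip\noindent\emph{Its ambient manifold.}
Pull back the bundle $Z\to M$, with a connection $\theta$, to a bundle $\tilde Z\to T^*M$, and put $Y'=(\tilde Z\times Y)/S$. For $\ell>0$, the closed form
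\[
\ell\,\omega_{T^*M}+\omega+d\langle\mu-\mu(p),\theta\rangle
\]
is $S$-basic. It descends to a form $\omega'$ that vanishes on $L'$ and equals $\omega$ on the fibres. Using $\theta$, let $J'$ be the direct sum of $J$ and a compatible almost complex structure on $T^*M$. For large $\ell$, the form $\omega'$ tames $J'$ on any prescribed compact set.

The group $\SU(2)$ acts fibrewise, preserving $J'$, and $\mu$ induces its moment map. The diagonal circle preserves $L'$. As $N$ is odd, $M$ is spin, so $L'$ inherits an invariant relative spin structure with background $(\tilde Z\times V)/S$. As $M\to T^*M$ is a homotopy equivalence and $M$ is simply connected, the inclusion of a fibre identifies $\pi_2(Y,L)$ with $\pi_2(Y',L')$. This identification preserves areas, Maslov indices and $\beta_\alpha$. We use it to transport $w$.

\smallskip\noindent\emph{Its holomorphic discs.}
The projections to $T^*M$ from $(Y',J')$ and from $(\C\times Y',J'_s)$ are holomorphic. By exactness, every holomorphic sphere in $T^*M$ and every holomorphic disc on $M$ is constant. So each stable disc on $L'$ or on $S^1\times L'$ lies over a single point of $M$. Each moduli space for $L'$ is therefore a bundle over $M$ whose fibre is the corresponding space for $L$. Consequently, compactness and the Maslov assumption are inherited, and $\cB$, $C$ and $k$ are unchanged.

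The numbers $n_\beta$ are also unchanged. Indeed, the linearized operator of a disc over $q\in M$ is an extension of the standard operator $\bar\partial$ on $(T_qM\otimes\C,T_qM)$ by the vertical operator. The standard operator is onto, with kernel $T_qM$, so the obstruction spaces can be taken tangent to the fibres. The perturbed discs then still lie in fibres, and the Kuranishi data over $q$ are Kuranishi data for $(Y,L)$. Counting discs through a point over $q$ gives $n_\beta$, by (F2). Hence $df$ vanishes for $L'$, by \eqref{eq:killed}.

\smallskip
Now suppose $w(\beta_\alpha)\neq1$. By Remark~\ref{rem:uses}, Proposition~\ref{prop:key} applies to $L'$ with $b=0$. It gives $x\in\Omega^{\leq k}(L')\otimes R$ with $m_1(x)=\T^C\cdot1\neq0$. This contradicts Lemma~\ref{lem:algebra} for $L'$.
\end{proof}

\begin{rem}\label{rem:borel}
One cannot finish by applying Theorem~\ref{thm1} to the Borel space, as is done in \cite[Section~8]{CL}, because its Floer cohomology may vanish. Let $L=S^1\subset\C$, with $S=\operatorname{U}(1)$ acting by rotation and $\SU(2)$ acting trivially. Then $L'\cong Z$. If $a$ is the weight of the disc bounded by $L$, then
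\[
m_1\bigl(\theta\wedge(d\theta)^j\bigr)=(d\theta)^{j+1}\pm a\,(d\theta)^j.
\]
The form $d\theta$ is nilpotent for any finite-dimensional $Z$, so the unit is exact over $\F$. For $Z=S^{2N+1}$ the resulting primitive has degree $2N+1$. This is why Proposition~\ref{prop:key} records a bound on the degree.
\end{rem}

\appendix
\section{Lagrangian Floer cohomology}\label{app}
We recall the construction of \cite{Fu}, which builds on \cite{FOOO09}. See also \cite[Chapters~21--22]{FOOO20}, whose signs we follow, and the summary in \cite[Section~3]{Am}. No group action is involved.

Let $K$ be a compact connected relatively spin Lagrangian in a symplectic manifold $X$ with a tame almost complex structure. One chooses compatible Kuranishi structures and perturbations (\emph{Kuranishi data}) on the moduli spaces of stable discs, up to any prescribed area. Pull-push along the evaluation maps defines operations
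\[
m_{l,A}:\Omega^\bullet(K)^{\otimes l}\to\Omega^\bullet(K),\qquad A\in\pi_2(X,K),
\]
of degree $2-l-I(A)$. They vanish when $A$ is not effective. They extend algebraically beyond the prescribed area, and the result is independent of the choices up to $A_\infty$-isomorphism. We use the following facts.

\begin{itemize}
\item[(F1)] \cite[Section~7]{Fu}. The $A_\infty$-relations hold in each class. For $A=0$ the only nonzero operations are $m_{1,0}=d$ and $m_{2,0}(x,y)=(-1)^{|x|}x\wedge y$. Every operation other than $m_{2,0}$ vanishes when an input is $1$.

\item[(F2)] If $I(A)=2$ and no stable disc of class $A$ splits into two nonconstant stable discs, then $m_{0,A}$ is a constant $n_A$, independent of the Kuranishi data. When the discs are regular, $n_A$ is their signed count through a generic point. For $A\neq0$ and a closed one-form $\eta$, the divisor equation \cite[Section~13]{Fu} states that
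\[
m_{1,A}(\eta)=\pm\Bigl(\int_{\partial A}\eta\Bigr)m_{0,A},
\]
with a sign independent of $A$.

\item[(F3)] \cite[Definition~8.5 and Section~11]{Fu}. For a path $J_s$ of tame almost complex structures, pull-push from the parametrized moduli spaces to $[0,1]\times K$ gives operations $m^s_{l,A}+ds\wedge c^s_{l,A}$. The $m^0_{l,A}$ and $m^1_{l,A}$ are the operations of $J_0$ and $J_1$. The operation $c^s_{l,A}$ has degree $1-l-I(A)$ and vanishes when an input is $1$. With the overall sign of $c^s$ suitably normalized,
\begin{equation}\label{eq:isotopy}
\frac{d}{ds}m^s_{0,A}=\sum_{A_1+A_2=A}\Bigl(m^s_{1,A_1}(c^s_{0,A_2})-c^s_{1,A_1}(m^s_{0,A_2})\Bigr).
\end{equation}
This is the pseudo-isotopy equation with no inputs. Summing the equations with inputs $b,\dots,b$, for a fixed odd cochain $b=O(\T^{>0})$, gives \eqref{eq:isotopy} for the operations with $b$ inserted in all possible ways.

\item[(F4)] \cite[Sections~3, 5 and~11]{Fu}. The Kuranishi data are built inductively, by extending the data already chosen on the boundary of each moduli space. They may thus be prescribed compatibly on a set of classes closed under passing to effective summands. The step for a class $A$ takes place near the stable discs of $A$ and of its effective summands. Conditions at infinity are needed only to make these finitely many spaces compact, and tameness is needed only near the images of the discs.
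\end{itemize}

For a brane $\bL$ with weight $w$, the Floer complex is $\Omega^\bullet(L)\widehat\otimes\F$, with operations $m_l=\sum_\beta w(\beta)m_{l,\beta}$. The brane is \emph{weakly unobstructed} if inserting some odd cochain $b=O(\T^{>0})$ makes $m_0$ a multiple of $1$. Such a $b$ is a \emph{weak bounding cochain}, and we continue to write $m_l$ for the deformed operations. By (F1), $m_1^2=0$ and
\begin{equation}\label{eq:leibniz}
m_1m_2(x,y)+m_2(m_1x,y)-(-1)^{|x|}m_2(x,m_1y)=0.
\end{equation}
The cohomology of $m_1$ is $HF^\bullet(\bL,\bL)$. If the minimal Maslov number is at least $2$, then $b=0$ is a weak bounding cochain: $m_{0,\beta}$ is constant for $I(\beta)=2$ by (F2), and it has negative degree for $I(\beta)>2$.

\end{document}
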